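\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\sB}{\mathsf B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L^0}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ran}{\operatorname{Ran}}

\begin{document}

\title{Optimal exponential trichotomy for linearized Vlasov-Maxwell systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the growth of the linearized Vlasov-Maxwell group on its center space. For periodic $1\frac12$D equilibria that decrease in the particle energy, the growth is exactly $t^\kappa$ with $\kappa\in\{0,\frac12,1,2\}$. We give a criterion for each exponent and show that all four occur. For monotone axisymmetric 3D equilibria, Liapunov stability on the center space holds if and only if the Lin-Strauss operator has no kernel. We then remove the monotonicity assumption, and in 3D also the symmetry assumption. An exponential trichotomy persists. In $1\frac12$D, if there are finitely many growing modes, the growth on the center space is at most $\exp(C\sqrt t)$, and this rate is attained.
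\end{abstract}

\section{Introduction}

In a hot and dilute plasma the particles interact almost entirely through the fields they create, and their distribution obeys the Vlasov-Maxwell system. The study of the dynamics near an equilibrium begins with the group $S(t)$ generated by the linearized system. Suppose that the equilibrium $f^0=\mu(e,p)$ depends on the particle energy and one momentum, with $\mu_e<0$. For the periodic $1\frac12$D system and the axisymmetric 3D system, Lin and Strauss \cite{LS1,LS2} found a self-adjoint operator $\cL$ in the space variables whose negative eigenvalues count the growing modes. Lin \cite{Lin} wrote both linearized systems in the separable Hamiltonian form of \cite{LZ}. He obtained an exponential trichotomy $E^u\oplus E^c\oplus E^s$ with $\dim E^u=\dim E^s=n^-(\cL)$. In terms of
\begin{equation}\label{Gamma}
\Gamma(t)=\sup_{|s|\le t}\|S(s)|_{E^c}\|,\qquad t\ge1,
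\end{equation}
his estimates are $\Gamma(t)\le Ct^2$ in general and $\Gamma(t)\le C$ if $\ker\cL=\{0\}$. Holmer and Zhang \cite{HZ} recently carried the separable formulation over to cylindrical pinches. For non-monotone equilibria, sufficient conditions for instability are given in \cite{LS2,BA,BH}. The Hamiltonian argument does not apply to them, and its extension is raised as a problem in \cite{Lin}.

In this paper we ask what the true size of $\Gamma$ is, and what remains of the trichotomy without monotonicity. To each $\psi\in\ker\cL$ we attach a function $a_\psi$ on phase space, defined in (\ref{apsi}). Let $\cP$ be the average along particle orbits. In the monotone $1\frac12$D case we prove (Theorem \ref{T15}) that $\Gamma(t)\asymp t^\kappa$, where
\begin{equation}\label{kappa}
\kappa=\begin{cases}
0&\text{if }\ker\cL=\{0\},\\
1/2&\text{if }\ker\cL\ne\{0\}\text{ and the equilibrium is homogeneous},\\
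1&\text{if it is inhomogeneous and }\cP a_\psi=0\text{ for all }\psi\in\ker\cL,\\
2&\text{if it is inhomogeneous and }\cP a_\psi\neq0\text{ for some }\psi\in\ker\cL.
\end{cases}
\end{equation}
The first case occurs only for homogeneous equilibria. Each exponent occurs for a spectrally stable equilibrium. In the monotone 3D case (Theorem \ref{T3}), $\Gamma$ is bounded if and only if $\ker\cL=\{0\}$, and we characterize quadratic growth. When the kernel is one-dimensional, $\Gamma$ is comparable to the inverse, or the inverse square, of the rate at which the time averages of $a_\psi$ converge.

Theorem \ref{Tgen} drops monotonicity. In 3D it also drops all symmetry of the equilibrium and of the perturbation, and it allows relativistic or nonrelativistic particles. An exponential trichotomy holds with an arbitrarily small exponential rate on the center space. If only finitely many eigenvalues lie off the imaginary axis, then
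\[
\Gamma(t)\le\exp(Ct^{1/2})\quad\text{in }1\tfrac12\text{D},\qquad
\Gamma(t)\le\exp(Ct^{39/40})\quad\text{in 3D}.
\]
The $1\frac12$D bound is attained by a smooth, spectrally stable equilibrium. Other smooth equilibria have infinitely many growing modes. Thus both the polynomial bound and the finite count of \cite{Lin} fail without monotonicity. Two points are left open. We do not find the best exponent for non-monotone 3D equilibria. In the monotone 3D case our upper and lower bounds may differ if the map $\psi\mapsto\cP a_\psi$ on $\ker\cL$ is neither zero nor injective.

We comment briefly on the methods. In the monotone case we use the formulation and the count of \cite{Lin}, but we build the Poisson constraint into the phase space, since it affects the growth rate. The new ingredients are a two-sided estimate for separable Hamiltonian systems and a bound on the periods of particle orbits. The latter uses the averaging over projections in Kaufman's argument \cite{Ka}. In the non-monotone case, the earlier compactness arguments described in \cite{Lin} need the particles to be slower than light. We use velocity averaging \cite{DL} instead. We combine it with perturbation determinants \cite{GK,DS}, Cartwright's lower bound for harmonic functions \cite{Ca}, and a quantitative Gearhart-Pr\"uss theorem as in \cite{HS}.

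Section 2 contains the abstract estimate. Sections 3 and 4 treat monotone equilibria in $1\frac12$D and 3D, and Section 5 treats general equilibria. The constants in $\lesssim$ and $\asymp$ do not depend on $t\ge1$.

\section{Separable Linear Hamiltonian PDEs}

Let $X,Y$ be real Hilbert spaces and let $\sB:Y\supset\Dom\sB\to X$ be closed and densely defined. Let $L$ be bounded and self-adjoint on $X$. Assume that $Q(u,u')=(Lu,u')$ is coercive on a closed subspace of finite codimension. Consider
\begin{equation}\label{sep}
\partial_tu=\sB y,\qquad \partial_ty=-\sB^*Lu .
\end{equation}
Put
\[
R=\overline{\Ran\sB},\qquad N=\{n\in R: Q(n,u)=0\text{ for all }u\in R\}.
\]
The space $N$ is finite-dimensional.

We use the following facts from \cite[Theorem 2.1]{LZ}. System (\ref{sep}) generates a $C^0$ group $S(t)$ which conserves $Q(u,u)+\|y\|^2$, and there is an invariant splitting $X\times Y=E^u\oplus E^c\oplus E^s$. The spaces $E^{u},E^{s}$ have dimension $m=n^-(Q|_R)$ and are spanned by eigenvectors with positive and negative eigenvalues respectively. The space $E^c$ is the orthogonal complement of $E^u\oplus E^s$ for the energy form.

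By (\ref{sep}) these eigenvectors can be written as $(\sB k_j,\pm\lambda_jk_j)$, where $k_1,\dots,k_m$ are orthonormal and $\sB^*L\sB k_j=-\lambda_j^2k_j$. Hence $E^c=X^c\times Y^c$, where $X^c$ and $Y^c$ are the ranges of the projections
\[
\Pi_Xu=u+\sum_j\lambda_j^{-2}Q(u,\sB k_j)\sB k_j,\qquad \Pi_Yk=k-\sum_j(k,k_j)k_j .
\]
We have $\Pi_X\sB=\sB\Pi_Y$. For $n\in N$ we have $\Pi_Xn=n$ and $Q(\Pi_Xu,n)=Q(u,n)$.

For $n\in X$ and $t\ge1$ define
\[
e_t(n)=\inf_{k\in\Dom\sB}\left(t^{-2}\|k\|^2+\|\sB k-n\|^2\right)^{1/2}.
\]
This is a norm, because $\sB$ is closed. It satisfies $t^{-1}e_1(n)\le e_t(n)\le\|n\|$, and it tends to $\operatorname{dist}(n,R)$ as $t\to\infty$. If $N\ne\{0\}$, set
\[
\alpha(t)=\max_{0\ne n\in N}\frac{\|n\|}{e_t(n)},\qquad
\beta(t)=\max_{0\ne n\in N}\frac{\|Ln\|}{e_t(n)}.
\]
Then $1\le\alpha\lesssim t$, $\beta\lesssim\alpha$ and $\alpha(t)\to\infty$. Let $\Gamma_R$ be defined as in (\ref{Gamma}), but using only data $(u_0,y_0)\in E^c$ with $u_0\in R$.

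\begin{theorem}\label{Tabs}
If $N=\{0\}$, then $\Gamma\asymp1$. Otherwise
\[
\alpha+\beta^2\lesssim\Gamma\lesssim\alpha(1+\beta),\qquad \Gamma_R\asymp\alpha .
\]
\end{theorem}

\begin{proof}
The space $R\cap X^c$ is the $Q$-orthogonal complement in $R$ of a maximal negative subspace. So $Q\ge0$ on it, with null space $N$. Since $Q$ is coercive in finite codimension, it is coercive on $R\cap X^c\cap N^\perp$.

Take a solution in $E^c$ with data $(u_0,y_0)$ of norm $O(1)$, and put $w(s)=\int_0^sy$. Then
\[
u(s)-u_0=\sB w(s)=n(s)+r(s),\qquad n(s)\in N,\quad r(s)\in R\cap X^c\cap N^\perp .
\]
Conservation of energy reads
\[
\|y\|^2+Q(r,r)=\|y_0\|^2-2Q(u_0,r)-2Q(u_0,n).
\]
Hence $A=\sup_{|s|\le t}(\|y(s)\|+\|r(s)\|)$ satisfies
\begin{equation}\label{A}
A^2\lesssim1+\sup_{|s|\le t}|Q(u_0,n(s))|.
\end{equation}
This proves the claim for $N=\{0\}$. In general, the choice $k=w(s)$ gives $e_t(n(s))\le2A$ for $|s|\le t$. Thus $A^2\lesssim1+\beta A$, so $A\lesssim1+\beta$ and $\|n(s)\|\lesssim\alpha(1+\beta)$. If $u_0\in R$, the last term of (\ref{A}) vanishes. This proves both upper bounds.

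For the lower bounds, take $n_*\in N$ with $e_t(n_*)=1$. Applying $\Pi_Y$ to a near minimizer gives $k\in Y^c$ with $\|k\|\lesssim t$ and $\|\sB k-n_*\|\lesssim1$. The state $(n_*,0)$ is stationary, and the generator maps $(0,k)$ to $(\sB k,0)$. Therefore
\[
t\,(n_*,0)=S(t)(0,k)-(0,k)-\int_0^tS(s)(\sB k-n_*,0)\,ds .
\]
So $\|n_*\|\lesssim\Gamma_R(t)$, and hence $\alpha\lesssim\Gamma_R\le\Gamma$.

Finally let $\beta>0$ and choose $n_*$ with $\|Ln_*\|=\beta$. Take the data $u_0=\Pi_XLn_*/\beta$, $y_0=0$, so that $Q(u_0,n_*)=\beta$. Then
\[
-\frac{d}{ds}(y,k)=Q(u,\sB k)=\beta+Q(u_0+r,\sB k-n_*).
\]
Integration over $[0,t]$ gives $\beta\lesssim1+A$. By (\ref{A}), $A^2\lesssim1+\sup\|n(s)\|\lesssim\Gamma(t)$. Hence $\beta^2\lesssim\Gamma$.
\end{proof}

\section{1.5D Vlasov-Maxwell systems}

For $x\in\mathbb T=\mathbb R/P\mathbb Z$ and $v\in\mathbb R^2$, consider electrons in an ion background of density $n_0$:
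\begin{gather*}
\partial_tf+v_1\partial_xf-(E_1+v_2B)\partial_{v_1}f-(E_2-v_1B)\partial_{v_2}f=0,\qquad \partial_xE_1=n_0-\int f\,dv,\\
\partial_tE_1=\int v_1f\,dv,\qquad \partial_tE_2+\partial_xB=\int v_2f\,dv,\qquad\partial_tB+\partial_xE_2=0 .
\end{gather*}
The equilibria are $f^0=\mu(e,p)\ge0$, $E^0=(-\phi^0_x,0)$, $B^0=\psi^0_x$. Here $\mu\in C^1$, $e=\frac12|v|^2-\phi^0$, $p=v_2-\psi^0$, and $\phi^0,\psi^0\in C^2(\mathbb T)$ solve
\begin{equation}\label{steady}
\phi^0_{xx}=\int f^0dv-n_0,\qquad\psi^0_{xx}=\int v_2f^0dv .
\end{equation}
The equilibrium is \emph{homogeneous} if $\phi^0$ and $\psi^0$ are constant. With $\langle v\rangle=(1+|v|^2)^{1/2}$, we assume
\begin{equation}\label{decay}
\int\langle v\rangle f^0dv<\infty,\qquad|\mu_e|+|\mu_p|\le C\langle v\rangle^{-\sigma}\quad\text{for some }\sigma>4 .
\end{equation}
The exponent in \cite{Lin} is stated as $\sigma>2$. We take $\sigma>4$ because the nonrelativistic current is bounded on the energy space only if $\int|v|^2|\mu_e|\,dv$ is bounded. In this section we also assume $\mu_e<0$.

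The transport operator
\[
D=v_1\partial_x+(\phi^0_x-v_2\psi^0_x)\partial_{v_1}+v_1\psi^0_x\partial_{v_2}
\]
is skew-adjoint on $\cH=L^2(|\mu_e|\,dx\,dv)$ and reverses parity in $v_1$. Let $\cP$ be the orthogonal projection onto $\ker D$, and put
\[
\rho h=\int|\mu_e|h\,dv,\qquad J_ih=\rho(v_ih),\qquad L_0=-\partial_x^2-\int v_2\mu_p\,dv .
\]
Note that $\rho Dh=\partial_xJ_1h$. Following \cite{Lin}, write the perturbation as $B=\psi_x$, $E_2=-\psi_t$, $f=\mu_eh-\mu_p\psi$. The linearized system becomes
\[
(\partial_t+D)h=v\cdot E,\qquad\partial_tE_1=-J_1h,\qquad\partial_tE_2=L_0\psi-J_2h,\qquad\partial_t\psi=-E_2 ,
\]
with the constraint $\partial_xE_1=\rho(h+v_2\psi)$.

Split $h$ into its even and odd parts in $v_1$. We obtain (\ref{sep}) for $u=(h_{ev},E_1,\psi)$ and $y=(h_{od},E_2)$, with
\begin{gather*}
X=\{(h,E_1,\psi)\in\cH_{ev}\times L^2\times H^1:\ \partial_xE_1=\rho(h+v_2\psi)\},\qquad Y=\cH_{od}\times L^2,\\
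Q(u,u)=\|h\|^2+\|E_1\|^2+\langle L_0\psi,\psi\rangle,\qquad\sB(k,\eta)=(-Dk+v_2\eta,\,-J_1k,\,-\eta).
\end{gather*}
The domain of $\sB$ is given by $k\in\Dom D$ and $\eta\in H^1$. The space $X\times Y$ is the constrained energy space of \cite[Theorem 3.1]{Lin}. For $u\in X$ we write $q(u)=h+v_2\psi$, so that $q(\sB(k,\eta))=-Dk$.

The Lin-Strauss operators are
\begin{equation}\label{LS}
\begin{gathered}
\mathcal A_1^0\phi=-\phi_{xx}+\rho(I-\cP)\phi,\qquad\mathcal B^0\psi=\rho(I-\cP)(v_2\psi),\\
\cL\psi=L_0\psi+J_2\cP(v_2\psi)+(\mathcal B^0)^*(\mathcal A^0_1)^{-1}\mathcal B^0\psi ,
\end{gathered}
\end{equation}
where $\mathcal A_1^0$ is inverted modulo constants. By \cite[Lemma 3.1]{Lin}, $n^-(Q|_R)=n^-(\cL)$. For $\psi\in\ker\cL$ define
\begin{equation}\label{apsi}
\phi_\psi=-(\mathcal A_1^0)^{-1}\mathcal B^0\psi,\qquad a_\psi=v_2\psi+\phi_\psi ,
\end{equation}
and fix the constant in $\phi_\psi$ by $\langle a_\psi,1\rangle_\cH=0$. Up to this constant, the conditions $\cL\psi=0$ and $\phi=\phi_\psi$ are equivalent to
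\begin{equation}\label{ker}
\phi_{xx}=\rho(I-\cP)a,\qquad L_0\psi=J_2(\phi-\cP a),\qquad\text{where }a=v_2\psi+\phi .
\end{equation}
Finally put
\begin{equation}\label{Et}
\cE_t(\psi)=t^{-1}\|\psi\|+\|(I+tD)^{-1}a_\psi-\cP a_\psi\|_\cH ,
\end{equation}
with any norm on the finite-dimensional space $\ker\cL$. The function $(I+tD)^{-1}a=\int_0^\infty e^{-s}e^{-stD}a\,ds$ is an average of $a$ along particle orbits over times of order $t$. By the spectral theorem, $\cE_t(\psi)\to0$.

\begin{lemma}\label{Lker}
The map $\psi\mapsto n_\psi=(\phi_\psi-\cP a_\psi,\partial_x\phi_\psi,\psi)$ is an isomorphism of $\ker\cL$ onto $N$. Moreover
\[
\|Ln_\psi\|\asymp\|\cP a_\psi\|,\qquad e_t(n_\psi)\asymp\cE_t(\psi).
\]
\end{lemma}

\begin{proof}
Let $\chi$ equal $\operatorname{sgn}v_1$ on the orbits that go around $\mathbb T$, and $0$ elsewhere. Then $\chi$ is odd and $D\chi=0$, so $J_1\chi$ is a positive constant.

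An element $n=(h,E_1,\psi)$ of $X$ is $Q$-orthogonal to $R$ exactly when
\begin{equation}\label{stat}
Dh=v_1E_1,\qquad L_0\psi=J_2h .
\end{equation}
Let $n\in N$. Pairing the first equation with $\chi$ shows that $E_1=\phi_x$ for a periodic $\phi$. Hence $h-\phi\in\ker D$. Since $n\in R$, we also have $\cP q(n)=0$. With $a=v_2\psi+\phi$, these facts give $h=\phi-\cP a$ and $q(n)=(I-\cP)a$. The constraint and (\ref{stat}) now give (\ref{ker}), so $n=n_\psi$. Conversely, for $\psi\in\ker\cL$ the element $n_\psi$ lies in $X$ and satisfies (\ref{stat}). It will lie in $R$, and so in $N$, once we show that $e_t(n_\psi)\lesssim\cE_t(\psi)$.

Let $q=(I-\cP)a_\psi$. By the spectral theorem,
\begin{equation}\label{min}
\min_k\left(t^{-2}\|k\|^2+\|Dk+q\|^2\right)=\|(I+tD)^{-1}q\|^2 ,
\end{equation}
with the odd minimizer $k=t^2D(I-t^2D^2)^{-1}q$. We have $q(\sB(k,\eta)-n_\psi)=-(Dk+q)$ and $e_t\ge t^{-1}e_1$. Hence $e_t(n_\psi)\gtrsim\cE_t(\psi)$.

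For the reverse inequality, take the minimizer in (\ref{min}) and add a multiple of $\chi$ so that $J_1k$ has mean zero. This leaves $Dk$ unchanged and increases $\|k\|$ by at most a fixed factor. The element $\sB(k,-\psi)-n_\psi$ of $X$ has first component $-(Dk+q)$ and third component $0$. Its second component has mean zero, so the constraint bounds it by $C\|Dk+q\|$. Hence $e_t(n_\psi)\lesssim\cE_t(\psi)$.

For $u'\in X$, the constraint and (\ref{stat}) give
\[
Q(n_\psi,u')=\langle h,q(u')\rangle-\langle\phi_\psi,q(u')\rangle=-\langle\cP a_\psi,q(u')\rangle .
\]
Since $\langle\cP a_\psi,1\rangle=0$, there is $u'=(\cP a_\psi,E_1',0)\in X$ with $\|u'\|\lesssim\|\cP a_\psi\|$. This proves $\|Ln_\psi\|\asymp\|\cP a_\psi\|$.
\end{proof}

The next lemma shows that in any inhomogeneous equilibrium the averages converge at the fastest possible rate. No nondegeneracy of the orbits is assumed.

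\begin{lemma}\label{Lper}
If the equilibrium is inhomogeneous, then $\cE_t(\psi)\asymp t^{-1}\|\psi\|$ on $\ker\cL$.
\end{lemma}

\begin{proof}
For fixed $p$, the pair $(x,v_1)$ moves in the potential $V_p=\frac12(p+\psi^0)^2-\phi^0$. Almost every $e$ is a regular value of $V_p$. The level set of $(e,p)$ then consists of finitely many periodic orbits, whose periods add up to
\[
\Theta(e,p)=\sqrt2\int_{\{V_p<e\}}(e-V_p(x))^{-1/2}dx .
\]
If $\tau$ is the time along the orbits, then $dx\,dv=d\tau\,de\,dp$. On an orbit of period $T$, the operator $(t^{-1}+D)^{-1}(I-\cP)$ has norm at most $T/2\pi$ in $L^2(d\tau)$. Also $|a_\psi|\lesssim\langle p\rangle\|\psi\|$ and $|\mu_e|\lesssim\langle p\rangle^{-\sigma}$. So it suffices to prove
\begin{equation}\label{cube}
\iint\langle p\rangle^{2-\sigma}\Theta(e,p)^3\,de\,dp<\infty .
\end{equation}

Let $\gamma=(\phi^0,\psi^0)$. Differentiating (\ref{steady}) gives $\gamma'''=M(x)\gamma'$ with a bounded matrix $M$. Since $\gamma'\not\equiv0$, the vectors $\gamma'$ and $\gamma''$ never vanish together. We can therefore cover $\mathbb T$ by finitely many intervals $I$ with the following property. Some component $g$ of $\gamma$ is monotone on $I$ and satisfies $|g'(x)|\ge c|x-x_I|$, where $x_I$ is an endpoint. Then $|\gamma(x)-\gamma(y)|\gtrsim|x-y|(|x-x_I|+|y-x_I|)$ on $I$, and so
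\begin{equation}\label{riesz}
\iint_{I\times I}|\gamma(x)-\gamma(y)|^{-1/2}dx\,dy<\infty .
\end{equation}

It is enough to prove (\ref{cube}) for the part $\Theta_I$ of $\Theta$ that comes from one interval. By H\"older's inequality,
\[
\int_{\mathbb R}\prod_{i=1}^3|e-b_i|^{-1/2}de\le\prod_{i<j}\Big(\int_{\mathbb R}|e-b_i|^{-3/4}|e-b_j|^{-3/4}de\Big)^{1/3}\lesssim\sum_{i<j}|b_i-b_j|^{-1/2}.
\]
Hence
\[
\int\Theta_I^3\,de\lesssim\iint_{I\times I}|V_p(x)-V_p(y)|^{-1/2}dx\,dy .
\]
Now $V_p(x)-V_p(y)=pc_1+c_2$, where $c_1,c_2$ do not depend on $p$ and $|c_1|+|c_2|\gtrsim|\gamma(x)-\gamma(y)|$. Since $\sigma>3$, we have $\int\langle p\rangle^{2-\sigma}|p-c|^{-1/2}dp\lesssim\langle c\rangle^{-1/2}$. Thus
\[
\int\langle p\rangle^{2-\sigma}|pc_1+c_2|^{-1/2}dp\lesssim(|c_1|+|c_2|)^{-1/2},
\]
and (\ref{cube}) follows from (\ref{riesz}).
\end{proof}

\begin{lemma}\label{Ltr}
If the equilibrium is inhomogeneous, then $\psi=\psi^0_x$ is a nonzero element of $\ker\cL$, and $\cP a_\psi=0$.
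\end{lemma}

\begin{proof}
This is the translation mode. With $\phi=-\phi^0_x$ we have $a=v_2\psi^0_x-\phi^0_x=-Dv_1$, so $\cP a=0$. Differentiating (\ref{steady}) and using $\int(\mu_p+v_2\mu_e)\,dv=0$ gives (\ref{ker}). If $\psi^0_x\equiv0$, then $\mathcal A_1^0\phi^0_x=0$, and the equilibrium is homogeneous.
\end{proof}

\begin{lemma}\label{Lex}
There are inhomogeneous equilibria with $\cL\ge0$ and $\ker\cL=\operatorname{span}\{\psi^0_x\}$. There are also inhomogeneous equilibria with $\cL\ge0$ and $\cP a_\psi\ne0$ for some $\psi\in\ker\cL$.
\end{lemma}

\begin{proof}
Put $M_T=(2\pi T)^{-1}\exp(-e/T)$ and $c_T=\exp(T/2)$. For $b\ge2$ let
\[
\mu=(b+c_1\cos p)M_1+(3-c_2\cos p)M_2,\qquad n_0=b+3,\qquad\phi^0=0 .
\]
Then $\mu>0$ and $\mu_e<0$. Gaussian integration gives $\int\mu\,dv=n_0$ and $\int v_2\mu\,dv=-\sin\psi^0$. Hence (\ref{steady}) reduces to $\psi^0_{xx}=-\sin\psi^0$, and
\[
L_0=-\partial_x^2-\cos\psi^0,\qquad\rho(v_2)=0 .
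\]
Let $\psi^0$ oscillate between $\pm\delta$ with minimal period $P_\delta$, and take $P=2P_\delta$. The orbits, and so $\cP$, do not depend on $b$. The speed $r=|v|$ is constant on each orbit.

\emph{Step 1. If $\psi\in H^1$ and $\cP(v_2\psi)=0$, then $\psi$ is a multiple of $\psi^0_x$.}
On a maximal open interval $I$ where $\psi^0$ is monotone, write $\psi=c(\psi^0)\psi^0_x$. For $|p|+r<\delta$ there is an orbit inside $I$, with $v_2=r\cos\vartheta$, $v_1=r\sin\vartheta$ and $\dot\vartheta=-\psi^0_x$. The integral of $v_2\psi$ over it vanishes, so
\[
\int_0^{2\pi}c(r\cos\vartheta-p)\cos\vartheta\,d\vartheta=0 .
\]
Mollify in $p$, divide by $r$ and let $r\to0$. This shows that $c$ is a constant $c_I$, and so $v_2\psi=-c_IDv_1$ on $I$.

Let $I$ and $I'$ meet at an extremum $x_0$ of $\psi^0$. An orbit with $p=-\psi^0(x_0)$ and small $r>0$ crosses $x_0$ twice, with $v_1=\pm r$. The integral of $v_2\psi$ over it is $\pm2r(c_I-c_{I'})$. Hence $c_I=c_{I'}$.

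\emph{Step 2. The sign of $\cL$ changes with $b$.}
Since $\mathcal B^0\psi=-\rho\cP(v_2\psi)$, we have
\begin{equation}\label{two}
\|\cP(v_2\psi)\|^2\le\langle\cL\psi,\psi\rangle-\langle L_0\psi,\psi\rangle\le C_b\|\cP(v_2\psi)\|^2 ,
\end{equation}
with $C_b$ independent of small $\delta$. Let $\nu(b)$ be the lowest eigenvalue of $\cL$ on $\{\psi^0_x\}^\perp$. It is continuous in $b$.

Take $b=2$ and $\psi=\cos(\pi x/P_\delta)$. As $\delta\to0$ we have $P_\delta\to2\pi$, so $\langle L_0\psi,\psi\rangle\to-3\pi/2$. If $|v|>|v_2|+2\delta$, the orbit goes around $\mathbb T$, and $\cP(v_2\psi)=0$ there because $\psi(x+P_\delta)=-\psi(x)$. Everywhere else $|\cP(v_2\psi)|\le|v|$. So $\|\cP(v_2\psi)\|\to0$, and we can fix $\delta$ with $\nu(2)<0$.

Suppose that $\nu(b_j)\le0$ for some $b_j\to\infty$, with normalized eigenfunctions $\psi_j$. By (\ref{two}) they are bounded in $H^1$. Since $|\mu_e|\ge(b_j-2)M_1$, we also have $\cP(v_2\psi_j)\to0$ in $L^2(M_1\,dx\,dv)$. A limit point is a nonzero $\psi\perp\psi^0_x$ with $\cP(v_2\psi)=0$, which contradicts Step 1. Thus $\nu(b)>0$ for large $b$. This proves the first assertion.

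\emph{Step 3.} Choose $b$ with $\nu(b)=0$. Then $\cL\ge0$, and $\ker\cL$ contains a nonzero $\psi\perp\psi^0_x$. If $\cP a_\psi=0$, then (\ref{ker}) gives $\partial_x^2\phi_\psi=\rho(1)\phi_\psi$, so $\phi_\psi=0$. Then $\cP(v_2\psi)=0$, which contradicts Step 1.
\end{proof}

\begin{theorem}\label{T15}
Assume (\ref{decay}) and $\mu_e<0$. Then $\Gamma(t)\asymp t^\kappa$, with $\kappa$ given by (\ref{kappa}). For inhomogeneous equilibria $\kappa\ge1$. Each of the four exponents occurs for an equilibrium with $\cL\ge0$, that is, with $E^c$ equal to the whole space.
\end{theorem}

\begin{proof}
We apply Theorem \ref{Tabs} and Lemma \ref{Lker}. The case $\ker\cL=\{0\}$ is immediate. In the inhomogeneous case, Lemmas \ref{Lper} and \ref{Ltr} give $\alpha\asymp t$. Moreover $\beta=0$ if $\cP a_\psi=0$ for all $\psi\in\ker\cL$, and $\beta\asymp t$ otherwise.

In the homogeneous case $D=v_1\partial_x$ and $\cP$ is the mean in $x$. The operator $\cL$ is a Fourier multiplier with $\cL1=n_0>0$. So the elements of $\ker\cL$ are trigonometric polynomials of mean zero. Hence $\cP a_\psi=0$ and $\beta=0$. Let $\psi_k,\phi_k$ be the Fourier coefficients of $\psi,\phi_\psi$. By dominated convergence,
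\[
t\|(I+tD)^{-1}a_\psi\|^2=P\sum_{k\ne0}\int\frac{t|\mu_e||v_2\psi_k+\phi_k|^2}{1+t^2k^2v_1^2}dv\ \longrightarrow\ \sum_{k\ne0}\frac{\pi P}{|k|}\int_{v_1=0}|\mu_e||v_2\psi_k+\phi_k|^2dv_2 .
\]
The limit is positive definite on $\ker\cL$. Thus $\alpha\asymp t^{1/2}$ if the kernel is nontrivial.

Lemma \ref{Lex} gives examples with $\kappa=1$ and $\kappa=2$. For the Gaussian $f^0$ with variances $1$ in $v_1$ and $T$ in $v_2$, the symbol of $\cL$ at $k\ne0$ is $k^2+n_0(1-T)$. The choice $T=1$ gives $\kappa=0$, and $T=1+(2\pi/P)^2/n_0$ gives $\kappa=\frac12$.
\end{proof}

\section{3D Vlasov-Maxwell systems}

We use the setting of \cite[Section 4]{Lin}. The velocity is $\hat v=v/\langle v\rangle$. The equilibrium $f^0=\mu(e,p)\in C^1$ is axisymmetric and compactly supported, with $\mu_e<0$ where $\mu>0$. Here $e=\langle v\rangle-\phi^0$ and $p=r(v_\theta-A^0_\theta)$, and the potentials include the external ones. Perturbations are axisymmetric, and parity refers to $(v_r,v_z)\to-(v_r,v_z)$.

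Define $D$, $\cH$, $\cP$ and $\rho$ as before, and let $J_\perp h=\rho((\hat v_r\vec e_r+\hat v_z\vec e_z)h)$. The magnetic potential $\psi=A_\theta$ lies in $V^1=\{\psi:\psi e^{i\theta}\in\dot H^1(\mathbb R^3)\}$. Put $f=\mu_eh-r\mu_p\psi$ and $E_\perp=E_r\vec e_r+E_z\vec e_z$. The linearized system is (\ref{sep}) for $u=(h_{ev},E_\perp,\psi)$ and $y=(h_{od},E_\theta,B_\theta)$, with
\begin{gather*}
X=\{(h,E_\perp,\psi)\in\cH_{ev}\times L^2\times V^1:\ \nabla\cdot E_\perp=\rho(h+\hat v_\theta\psi)\},\qquad Y=\cH_{od}\times L^2\times L^2,\\
Q(u,u)=\|h\|^2+\|E_\perp\|^2+\langle L_0\psi,\psi\rangle,\qquad L_0=-\Delta+r^{-2}-r\int\hat v_\theta\mu_p\,dv,\\
\sB(k,\eta,b)=(-Dk+\hat v_\theta\eta,\ \nabla\times(b\vec e_\theta)-J_\perp k,\ -\eta).
\end{gather*}
Define $\cL$, $a_\psi$ and $\cE_t$ by (\ref{LS}), (\ref{apsi}) and (\ref{Et}), with $\hat v_\theta$ and $\Delta$ in place of $v_2$ and $\partial_x^2$. Now $\phi_\psi\in\dot H^1$, so there is no free constant. The kernel of $\cL$ is taken in $V^1$. By \cite[Lemma 4.1]{Lin}, $n^-(Q|_R)=n^-(\cL)$.

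\begin{lemma}\label{Lker3}
Lemma \ref{Lker} holds with $n_\psi=(\phi_\psi-\cP a_\psi,\nabla\phi_\psi,\psi)$.
\end{lemma}

\begin{proof}
The proof needs three changes. First, the variable $b$ adds the equation $\nabla\times E_\perp=0$ to (\ref{stat}). This gives $E_\perp=\nabla\phi$ with $\phi\in\dot H^1$, without the use of $\chi$.

Second, since the support is compact, $\|\nabla\Delta^{-1}\rho h\|_{L^2}\lesssim\|\rho h\|_{L^{6/5}}\lesssim\|h\|$ for every $h\in\cH$. This provides the test element $u'$.

Third, we modify the upper bound for $e_t(n_\psi)$. For $\psi\in\ker\cL$, the function $\psi e^{i\theta}$ is the Newtonian potential of a compactly supported $L^2$ function of mean zero. It is therefore $O(|x|^{-2})$, so $\psi\in L^2$ and $\eta=-\psi$ is admissible. Take the minimizer $k$ in (\ref{min}) and put $b\vec e_\theta=\nabla\times(-\Delta)^{-1}J_\perp k$. Then $\|b\|_{L^2}\lesssim\|J_\perp k\|_{L^{6/5}}\lesssim\|k\|$. The second component of $\sB(k,-\psi,b)-n_\psi$ is a gradient, so the constraint bounds it by $C\|Dk+q\|$.
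\end{proof}

\begin{theorem}\label{T3}
The function $\Gamma$ is bounded if and only if $\ker\cL=\{0\}$. If $\ker\cL\neq\{0\}$, put
\[
\alpha(t)=\max_{0\ne\psi\in\ker\cL}\frac{\|\psi\|}{\cE_t(\psi)},\qquad\beta(t)=\max_{0\ne\psi\in\ker\cL}\frac{\|\cP a_\psi\|}{\cE_t(\psi)} .
\]

i) We have $\alpha+\beta^2\lesssim\Gamma\lesssim\alpha(1+\beta)$ and $\Gamma_R\asymp\alpha$.

ii) If the map $\psi\mapsto\cP a_\psi$ is zero on $\ker\cL$, then $\Gamma\asymp\alpha$. If it is injective, then $\Gamma\asymp\alpha^2$. One of these holds whenever $\dim\ker\cL=1$.

iii) If some $\psi\in\ker\cL$ has $\cP a_\psi\ne0$ and $(I-\cP)a_\psi\in\Ran D$, then $\Gamma\asymp t^2$. Otherwise $\Gamma=o(t^2)$.
\end{theorem}

\begin{proof}
The first assertion and i) follow from Theorem \ref{Tabs} and Lemma \ref{Lker3}. In ii) we have $\beta=0$ and $\beta\asymp\alpha$ respectively.

For iii), note that
\[
t\cE_t(\psi)=\|\psi\|+\|(t^{-1}+D)^{-1}(I-\cP)a_\psi\|
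\]
increases with $t$. It is bounded exactly when $(I-\cP)a_\psi\in\Ran D$. So the condition in iii) gives $\beta\asymp t$ and $\Gamma\asymp t^2$. Conversely, suppose that $\beta(t_j)\ge ct_j$ with $t_j\to\infty$. A limit point $\psi$ of the unit maximizers has $\|\cP a_\psi\|\ge c$. By monotonicity it also has $\sup_tt\cE_t(\psi)<\infty$. Thus, if the condition fails, then $\beta=o(t)$ and $\Gamma=o(t^2)$.
\end{proof}

\section{Non-monotone equilibria}

We consider two settings.

\begin{itemize}
\item[(a)] Any $1\frac12$D equilibrium satisfying (\ref{decay}), with no sign condition on $\mu_e$. Here $\hat v=v$ and $\mathcal K=L^2((c_0+e)^{\sigma/2}dx\,dv)$, where $c_0$ is chosen so that $c_0+e\asymp\langle v\rangle^2$.
\item[(b)] Any 3D steady state $f^0\in C^1_c(\mathbb R^6)$ with $C^1$ fields, possibly including external ones. Here $\hat v=v$ or $\hat v=v/\langle v\rangle$, and $\mathcal K=L^2(\operatorname{supp}f^0)$. No symmetry is imposed on $f^0$ or on the perturbations.
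\end{itemize}

In both cases $D$ is skew-adjoint on $\mathcal K$. With $F=(E,B)\in L^2$, the linearized system is
\[
\partial_tf=-Df+KF,\qquad\partial_tF=\mathcal MF+\mathcal Jf .
\]
Here $\mathcal M$ is the skew-adjoint vacuum Maxwell operator, and
\[
KF=(E+\hat v\times B)\cdot\nabla_vf^0,\qquad\mathcal Jf=\Big(\int\hat vf\,dv,\,0\Big).
\]
The operators $K$ and $\mathcal J$ are bounded. So the system generates a $C^0$ group $S(t)=e^{tG}$ on $\mathcal K\times L^2$, which we complexify. The quantities $\nabla\cdot E+\int f\,dv$ and $\nabla\cdot B$ are conserved. Hence the divergence constraints define a closed invariant subspace $\mathbf Z$, which contains all generalized eigenvectors with nonzero eigenvalue. We write $\lambda=\epsilon+i\omega$.

\begin{lemma}\label{Lav}
There is $\theta>0$ such that, for $\varphi\in\{1,\hat v_i\}$ and $\epsilon>0$,
\[
\Big\|\int\varphi\,(\lambda+D)^{-1}g\,dv\Big\|_{H^\theta}\le C(1+\epsilon^{-1})\|g\|_{\mathcal K} ,
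\]
with $C$ independent of $\lambda$. In case (b) one can take $\theta=1/6$.
\end{lemma}

\begin{proof}
This is the argument of \cite{DL}. Let $f=(\lambda+D)^{-1}g$, so that $\|f\|\le\|g\|/\epsilon$. Let $\mathbf a$ be the steady force, and let a tilde denote the Fourier transform in $x$. Then
\begin{equation}\label{fourier}
(\lambda+i\xi\cdot\hat v)\tilde f=\tilde g-\operatorname{div}_v\widetilde{\mathbf af},\qquad|\mathbf af|\le C\langle v\rangle|f| .
\end{equation}
Let $m(\xi)$ be the sum of the norms of $\tilde f$ and $\tilde g$ in $L^2(\langle v\rangle^\sigma dv)$ and of $\widetilde{\mathbf af}$ in $L^2(dv)$. Then $\|m\|_{L^2}\le C(1+\epsilon^{-1})\|g\|$.

Take a smooth cutoff $\chi$ equal to $1$ on $[-1,1]$. For $|\xi|\ge1$ put
\[
\delta=|\xi|^{-1/3},\qquad\chi_1=\chi(|v|/\Lambda),\qquad\chi_2=\chi\big((\omega+\xi\cdot\hat v)/(\delta|\xi|)\big).
\]
Split $\int\varphi\tilde f\,dv$ according to $1=(1-\chi_1)+\chi_1\chi_2+\chi_1(1-\chi_2)$. In case (a) the first part is at most $C\Lambda^{2-\sigma/2}m$. The second is supported in a set of measure $O(\Lambda^C\delta)$, so it is at most $C\Lambda^C\delta^{1/2}m$. In the third we use (\ref{fourier}) and integrate by parts, which gives $C\Lambda^C\delta^{-2}|\xi|^{-1}m$. In case (a) let $\Lambda$ be a small power of $|\xi|$. In case (b) fix $\Lambda$ so large that the first part vanishes.
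\end{proof}

The following is a half-plane form of Cartwright's theorem \cite{Ca}.

\begin{lemma}\label{Lca}
Let $u$ be harmonic for $\epsilon>0$. Suppose that $u\le C_0(1+\epsilon^{-s})$ for some $s>0$, and that $u\ge-C_0$ for $\epsilon\ge C_0$. Then $u\ge-C\epsilon^{-s-1}$ for $\epsilon\le1$. If $s<1$, then $u\ge-C\epsilon^{-1}$ for $\epsilon\le1$.
\end{lemma}

\begin{proof}
By translation we may take $\omega=0$. Harnack's inequality says that a nonnegative harmonic function $U$ on the right half-plane satisfies $U(x)\le U(x_0)x_0/x$ for $0<x\le x_0$. Applying it to $U(z)=C\epsilon^{-s}-u(z+\epsilon/2)$ gives the first bound.

If $s<1$, choose $\nu\in(0,1)$ with $b=s(2-\nu)<1$, and put $\varphi(z)=(z^{-1}+z^{-\nu})^{-1}$. On the right half-plane,
\[
\Rea\varphi\ge\cos(\nu\pi/2)|z|^{-\nu}|\varphi|^2\ge c\min(|z|^{2-\nu},1).
\]
Since $\Rea z^{-b}\ge c|z|^{-b}$, the harmonic function $U=C(1+\Rea z^{-b})-u\circ\varphi$ is nonnegative for large $C$. The map $\varphi$ is an increasing bijection of $(0,\infty)$ with $\varphi(x)\le x$. Choose $x_0$ with $\varphi(x_0)=C_0+1$, so that $U(x_0)\le C$. For $\epsilon=\varphi(x)\le1$ we get $-u(\epsilon)\le U(x)\le C/x\le C/\epsilon$.
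\end{proof}

\begin{lemma}\label{Lres}
For each $\epsilon_0>0$, the spectrum of $G$ in $|\Rea\lambda|\ge\epsilon_0$ consists of finitely many eigenvalues of finite algebraic multiplicity, and the resolvent is bounded there for large $|\lambda|$. If only finitely many eigenvalues lie off the imaginary axis, then
\[
\|(\lambda-G)^{-1}\|\le\exp(C|\epsilon|^{-\ell})
\]
for all small $\epsilon\ne0$ and all $\omega$. Here $\ell=1$ in case (a) and $\ell=39$ in case (b).
\end{lemma}

\begin{proof}
The operator $-G$ has the same structure as $G$, so we take $\epsilon>0$. Eliminating $f$ shows that $\lambda-G$ is invertible exactly when $I-T(\lambda)$ is, where
\[
T(\lambda)=(\lambda-\mathcal M)^{-1}\mathcal J(\lambda+D)^{-1}K .
\]
It also gives
\begin{equation}\label{res}
\|(\lambda-G)^{-1}\|\le C(1+\epsilon^{-3})(1+\|(I-T)^{-1}\|).
\end{equation}
By Lemma \ref{Lav} and Rellich's theorem, $T$ is compact. The symbol of $\mathcal M$ has eigenvalues $0$ and $\pm i|\xi|$. Considering $|\xi|\le|\lambda|/2$ and $|\xi|>|\lambda|/2$ separately, we get
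\begin{equation}\label{Tsmall}
\|T(\lambda)\|\le C(1+\epsilon^{-1})(|\lambda|^{-1}+\epsilon^{-1}|\lambda|^{-\theta}).
\end{equation}
The first assertion now follows from the analytic Fredholm theorem.

We next construct an analytic function $d(\lambda)$ which vanishes exactly at the eigenvalues. It will tend to $1$ uniformly in $\omega$ as $\epsilon\to\infty$, and it will satisfy
\begin{equation}\label{det}
|d|+|d|\,\|(I-T)^{-1}\|\le\exp\big(C(1+\epsilon^{-s})\big).
\end{equation}

In case (a), let $f=(\lambda+D)^{-1}KF$. Since $\int KF\,dv=0$, we have $\lambda\int f\,dv+\partial_x\int v_1f\,dv=0$. The $E_1$ component of $TF$ is $\lambda^{-1}\int v_1f\,dv$. At frequencies $k\ne0$ it therefore equals $-(ik)^{-1}\int\tilde f\,dv$. By Lemma \ref{Lav} we can write $T=\mathcal GW$, where $\|W\|\le C(1+\epsilon^{-1})$ and $\mathcal G$ is a $3\times3$ Fourier multiplier with
\[
|\mathcal G(k)|\le C\langle k\rangle^{-\theta}\big(\langle k\rangle^{-1}+|\lambda-ik|^{-1}+|\lambda+ik|^{-1}\big).
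\]
For the boundedly many $k$ with $|k\pm\omega|<1$, this is at most $C(1+\epsilon^{-1})$. For the other $k$ it is at most
\[
C\big(\langle k\rangle^{-1-\theta}+\langle k-\omega\rangle^{-1-\theta}+\langle k+\omega\rangle^{-1-\theta}\big).
\]
Fix $s\in(\frac1{1+\theta},1)$. The $s$-th powers of the last bound have a sum that is bounded uniformly in $\omega$. Since $\log(1+x)\le C x^s$, the singular values $s_j(T)$ satisfy
\[
\sum_j\log(1+s_j(T))\le C(1+\epsilon^{-s}),
\]
and $\sum_js_j(T)^s\le C$ for $\epsilon\ge1$. Thus $T$ is of trace class. By (\ref{Tsmall}), its trace norm tends to $0$ as $\epsilon\to\infty$. Put $d=\det(I-T)$. Both terms on the left of (\ref{det}) are at most $\prod_j(1+s_j(T))$, by \cite[Chapters IV and V]{GK}. So (\ref{det}) holds with $s<1$.

In case (b), $\mathcal J(\lambda+D)^{-1}$ maps into $H^{1/6}$ functions supported in a fixed ball. Hence $s_j(T)\le C\epsilon^{-1}(1+\epsilon^{-1})j^{-1/18}$. Let $d=\det_{19}(I-T)$ be the regularized determinant. By \cite[Section XI.9]{DS}, the left side of (\ref{det}) is at most $\exp(C+C\sum_js_j(T)^{19})$. So (\ref{det}) holds with $s=38$.

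Suppose now that $d$ has finitely many zeros, and let $\mathfrak b$ be their Blaschke product. Then $|\mathfrak b|\le1$, and $|\mathfrak b|\ge c>0$ outside a compact subset of the open half-plane. Lemma \ref{Lca} applies to $u=\log|d/\mathfrak b|$ and gives $|d|\ge\exp(-C\epsilon^{-\ell})$ for small $\epsilon$. Together with (\ref{res}) and (\ref{det}), this proves the lemma.
\end{proof}

\begin{theorem}\label{Tgen}
Consider an equilibrium as in (a) or (b).

i) Let $\epsilon>0$ be such that no eigenvalue has $|\Rea\lambda|=\epsilon$; this excludes at most a sequence tending to $0$. The generalized eigenspaces $E^u$ and $E^s$ for $\Rea\lambda>\epsilon$ and $\Rea\lambda<-\epsilon$ are finite-dimensional. There is an invariant splitting $\mathbf Z=E^u\oplus E^c\oplus E^s$ and a number $\epsilon'<\epsilon$ such that, for $t\ge0$,
\[
\|S(-t)|_{E^u}\|+\|S(t)|_{E^s}\|\le Ce^{-\epsilon t},\qquad\|S(\pm t)|_{E^c}\|\le Ce^{\epsilon't}.
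\]

ii) Suppose that only finitely many eigenvalues lie off the imaginary axis, and take $\epsilon$ so small that $E^u\oplus E^s$ accounts for all of them. Then $\Gamma(t)\le\exp(Ct^{1/2})$ in case (a), and $\Gamma(t)\le\exp(Ct^{39/40})$ in case (b).

iii) In case (a) there is a smooth positive equilibrium with no spectrum off the imaginary axis for which $\log\Gamma(t)\asymp t^{1/2}$ for large $t$. There is also a smooth positive equilibrium with infinitely many growing modes.
\end{theorem}

\begin{proof}
\emph{Parts i) and ii).} Define the splitting by Riesz projections, using Lemma \ref{Lres}. Suppose that the resolvent of $G|_{E^c}$ is bounded by $r(\epsilon')$ on $\Rea\lambda\ge\epsilon'$. Then
\begin{equation}\label{GP}
\|S(t)|_{E^c}\|\le C(1+r(\epsilon'))e^{\epsilon't},\qquad t\ge0,
\end{equation}
with $C$ uniform for bounded $\epsilon'>0$. To see this, take a smooth $\chi(t)$ equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. The Laplace transform of $\chi S(t)z$ is the resolvent applied to that of $\chi'S(t)z$. By the Paley-Wiener theorem, $\|e^{-\epsilon't}\chi S(t)z\|_{L^2}\le Cr(\epsilon')\|z\|$. Since $\|S(t)z\|^2\le C\int_{t-1}^t\|S(s)z\|^2ds$, we obtain (\ref{GP}). Negative times are treated in the same way.

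For i), choose $\epsilon'<\epsilon$ so that no eigenvalue has $\epsilon'\le|\Rea\lambda|\le\epsilon$. For ii), Lemma \ref{Lres} gives $r(\epsilon')\le\exp(C\epsilon'^{-\ell})$ for $\epsilon'\le1$, and we take $\epsilon'=t^{-1/(\ell+1)}$.

\emph{The dispersion relations.} For iii), take $P=2\pi$, $\phi^0=\psi^0=0$ and $f^0=m(v_1)g(v_2)$. Here $m>0$ is smooth and even, $n_0=\int m$, and $g$ is the centered Gaussian density of variance $\tau$. Since $m$ is a smooth function of $v_1^2=2e-p^2$, this has the form $\mu(e,p)$. Condition (\ref{decay}) holds if $m$ and $m'$ are $O(|v_1|^{-6})$. As in \cite{Pe}, put
\[
Z(z)=-\int\frac{im'(v)}{z+iv}\,dv\quad(\Rea z>0),\qquad\text{so that}\quad\Ima Z(iy)=\pi m'(y).
\]
Solve for $f$ in the Fourier mode $k$ and insert the result in Maxwell's equations. The mode $k=0$ gives $\lambda^2+n_0=0$. Thus $\lambda$ with $\Rea\lambda>0$ is an eigenvalue if and only if, for some integer $k\ge1$,
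\begin{equation}\label{disp}
k^2+Z(\lambda/k)=0\qquad\text{or}\qquad\Delta_k(\lambda):=\lambda^2+k^2+n_0-\tau Z(\lambda/k)=0 .
\end{equation}
The symmetry $(t,v_1,E_2)\to-(t,v_1,E_2)$ makes the spectrum invariant under $\lambda\to-\lambda$.

\emph{Infinitely many growing modes.} Let $m=e^{-(v-2)^2}+e^{-(v+2)^2}$. Then $Z$ is entire and $m'(1)>0$. With $\lambda=ik+\zeta/k$, the equation $\Delta_k=0$ becomes
\[
2i\zeta+k^{-2}\zeta^2+n_0-\tau Z(i+k^{-2}\zeta)=0 .
\]
By the implicit function theorem, for all large $k$ it has a root with $\Rea\zeta\to\pi\tau m'(1)/2>0$.

\emph{A spectrally stable equilibrium.} Let $Z_0$ correspond to $m_0=c(1+v^2)^{-3}$. It is rational, with its only pole at $z=-1$. For small $c$ we have $|Z_0|\le\frac12$ on $\Rea z\ge0$. For small $\eta>0$ define $Z$ by
\[
1+Z=(1+Z_0)\exp(-\eta\Phi),\qquad\Phi(z)=(z^{-1}+z^{-1/2})(1+z)^{-8}.
\]
Near $0$ we have $\Phi=z^{-1}+z^{-1/2}+O(1)$, so $\Rea\Phi\ge c|z|^{-1/2}-C$ there. Hence $Z$ is smooth on the closed half-plane, and $|1+Z|<3$ for small $\eta$. Also $|Z-Z_0|\le C\eta|z|^{-8}$ for $|z|\ge1$, and $Z\to Z_0$ boundedly and pointwise away from $0$ as $\eta\to0$.

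Put $m(v)=-\pi^{-1}\int_v^\infty\Ima Z(iy)\,dy$. This function is smooth and even, and $m'=O(|v|^{-7})$. Its Cauchy integral is $Z$, because the two functions vanish at infinity and have the same imaginary part on the axis. Comparison with $m_0$ shows that, for small $\eta$, we have $m'<0$ on $[1,\infty)$ and $m>0$ everywhere. Choose $\tau$ with $\tau\sup|Z|<n_0$.

The first equation in (\ref{disp}) has no root, since $0<|1+Z|<3$ in the open half-plane. For the second, $\Rea\Delta_k(iy)>0$ when $|y|\le k$, and $y\Ima\Delta_k(iy)>0$ when $|y|\ge k$. So $\Delta_k(iy)$ avoids $(-\infty,0]$, and its argument changes from $-\pi$ to $\pi$ as $y$ runs over $\mathbb R$. On the large semicircle that closes the contour, $\Delta_k\sim\lambda^2$ and the argument changes by $-2\pi$. Thus $\Delta_k$ has no zero with $\Rea\lambda>0$. By ii), $\Gamma(t)\le\exp(C_1\sqrt t)$.

\emph{The lower bound.} Take the data $f=e^{ix}j(v_1)g(v_2)$, where $j\ge0$ is a nonzero bump function. Let $E_2=B=0$, and determine $E_1$ from the constraint. Let $\varrho(\lambda)e^{ix}$ be the Laplace transform of $\int f\,dv$. Then
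\[
(1+Z(\lambda))\varrho(\lambda)=\int\frac{j(v)}{\lambda+iv}\,dv .
\]
For $0<\lambda<1$, the right side has real part at least $c\lambda$, while $|1+Z(\lambda)|\le Ce^{-\eta/\lambda}$. Extending $\Gamma$ to $t\ge0$ by (\ref{Gamma}), we get
\[
\int_0^\infty e^{-\lambda t}\Gamma(t)\,dt\ge c\lambda e^{\eta/\lambda}.
\]
By the upper bound, the times $t\ge4C_1^2\lambda^{-2}$ contribute at most $2/\lambda$. Hence $\Gamma(4C_1^2\lambda^{-2})\ge c\lambda^2e^{\eta/\lambda}$ for all small $\lambda$. This gives $\log\Gamma(t)\gtrsim\sqrt t$ for large $t$.
\end{proof}

\end{document}
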